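\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\ave}[1]{\left\langle#1\right\rangle}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Eigenvalue clumping at arbitrary coupling]{On the clumping of eigenvalues for a point scatterer on the flat torus at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how close the eigenvalues of a point scatterer on a two-dimensional flat torus lie to those of the Laplacian. Rudnick and Uebersch\"ar proved that at weak coupling the mean displacement is negligible compared with the mean level spacing. We find its asymptotics, with a remainder whose exponent is exactly that of the circle problem, and then treat the whole range of couplings. At strong coupling the two spectra clump together if and only if the torus is rational. On a rational torus the scatterer therefore leaves the spacing distribution unchanged in both regimes. We also show that the exceptional set in the weak coupling theorem cannot be removed for any rational torus, nor for a Baire generic one.
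\end{abstract}

\maketitle

\section{Introduction}

\subsection{Point scatterers}
A delta potential leaves almost every trajectory of an integrable billiard unchanged, yet it may alter the statistics of the quantum spectrum \cite{Se}. We examine when this happens on a flat torus $\T^2=\R^2/2\pi\cL_0$, where $\cL_0$ is any lattice of covolume one.

The Laplace eigenvalues are the numbers $|\xi|^2$, with $\xi$ in the dual lattice $\cL$. As in \cite{RU}, we call the distinct eigenvalues
\[
\cN=\{0=n_0<n_1<n_2<\cdots\}
\]
the \emph{norms}. We write $r(n)$ for the multiplicity of $n$, and
\[
P(x)=\sum_{n\le x}r(n)-\pi x
\]
for the remainder in the circle problem for $\cL$. Classically $P(x)\ll x^{1/3}$.

The scatterer is one of a family of self-adjoint extensions, indexed by a phase $\varphi\in(-\pi,\pi)$; see \cite{CdV,RU}. Its new eigenvalues solve
\begin{equation}\label{speceq}
S(\lambda)=\gamma,\qquad S(z)=c_\cL+\frac1\pi\sum_{n\in\cN}r(n)\left(\frac1{n-z}-\frac n{n^2+1}\right),
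\end{equation}
where $\gamma$ is an increasing affine function of $\tan(\varphi/2)$. We fix the real constant $c_\cL$ by requiring that $S(z)+\log(-z)\to0$ as $z\to-\infty$. The solutions interlace with the norms:
\begin{equation}\label{interlace}
\lambda_0<n_0<\lambda_1<n_1<\lambda_2<\cdots.
\end{equation}

\subsection{Spacings and coupling regimes}
Put
\[
\delta_j=n_{j+1}-n_j,\qquad d_j=n_j-\lambda_j,\qquad \Delta_j=\dist(\lambda_j,\cN).
\]
Let $N(x)=\#\{j:n_j\le x\}$, and let $\ave{\cdot}_x$ be the average over these $j$. The bound on $P$ gives $\delta_j\ll n_j^{1/3}$, so $\ave{\delta_j}_x\sim x/N(x)$.

In a basis of $\cL$ write
\begin{equation}\label{form}
|\xi|^2=Q(v)=\alpha_0(v_1^2+2\alpha_1v_1v_2+\alpha_2v_2^2),\qquad v\in\Z^2.
\end{equation}
The torus is \emph{rational} if $\alpha_1,\alpha_2\in\Q$. In that case $N(x)\sim c\,x/\sqrt{\log x}$ for some $c>0$ \cite{Be}. Otherwise $N(x)\asymp x$ (see \S\ref{sec:irr}). The torus is \emph{Diophantine} if, for some $A$, we have $\max_{i=1,2}|\alpha_i-p_i/k|>k^{-A}$ for all integers $p_1,p_2$ and $k\ge2$.

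The main theorem of Rudnick and Uebersch\"ar \cite{RU} states that
\begin{equation}\label{RUthm}
\ave{d_j}_x/\ave{\delta_j}_x\to0\qquad\text{for fixed }\varphi,
\end{equation}
and their heat trace estimate gives the rate $O(1/\log x)$. It follows that the new eigenvalues and the norms have the same spacing distribution, if either has one. A fixed phase is known as \emph{weak coupling}. Shigehara \cite{Sh} observed that the phase must be renormalized logarithmically with the energy for level repulsion to appear; see also \cite{BGS,U}.

To treat all regimes together, take any sequence satisfying \eqref{interlace} and define its \emph{coupling parameters} by
\[
\kappa_j=H(\lambda_j),\qquad H(t)=S(t)+\log t\qquad(j\ge1,\ t>0).
\]
Since $H$ increases from $-\infty$ to $\infty$ between consecutive norms, $\kappa_j$ determines $\lambda_j$. We call the sequence \emph{regular} if
\begin{equation}\label{regular}
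\max\{|\kappa_i-\kappa_j|:\ |n_i-n_j|\le n_j^{1/2}\}\to0\qquad(j\to\infty).
\end{equation}
Weak coupling is the case $\kappa_j=\gamma+\log\lambda_j$. \emph{Strong coupling} means that $\kappa_j$ is bounded. It is often defined by truncating the spectral equation \cite{U,KLR,KeU}. This gives regular sequences, because partial summation shows that
\[
\sum_{|n-n_j|\le n_j^{1/2}}\frac{r(n)}{n-\lambda}=\pi H(\lambda)+O(n_j^{-1/6}),\qquad n_{j-1}<\lambda<n_{j+1}.
\]

\subsection{Our results}
Let
\[
\vartheta(u)=\int_u^\infty\frac{db}{b^2+\pi^2}.
\]
We first replace \eqref{RUthm} by an asymptotic formula.

\begin{thm}\label{thm:mean}
For every flat torus and every fixed $\varphi$,
\[
\sum_{n_j\le x}d_j=\int_0^x\vartheta(\gamma+\log t)\,dt+R(x),\qquad R(x)\ll x^{1/3}.
\]
In particular
\[
\frac{\ave{d_j}_x}{\ave{\delta_j}_x}=\frac1{\log x}+\frac{1-\gamma}{\log^2x}+O\left(\frac1{\log^3x}\right).
\]
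Moreover, for $0<\theta<1$, the bound $R(x)\ll_\epsilon x^{\theta+\epsilon}$ holds for all $\epsilon>0$ if and only if $P(x)\ll_\epsilon x^{\theta+\epsilon}$ does.
\end{thm}

Thus $\theta=131/416$ is admissible by \cite{Hu}, and no $\theta<1/4$ is (see \cite{IKKN}).

Our main result decides when clumping survives beyond weak coupling. No Diophantine hypothesis is needed.

\begin{thm}\label{thm:main}
Let $(\lambda_j)$ be a regular sequence on a flat torus.
\begin{itemize}
\item[(a)] If the torus is rational, then $\ave{\Delta_j}_x/\ave{\delta_j}_x\to0$, whatever the size of $\kappa_j$.
\item[(b)] The same holds on every torus if $|\kappa_j|\to\infty$.
\item[(c)] If the torus is irrational and $\kappa_j$ is bounded, then it fails. More precisely, there is $\eta>0$ such that $\Delta_j>\eta$ for a set of $j$ of positive upper density. If the torus is Diophantine, this set has positive lower density.
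\end{itemize}
\end{thm}

\begin{cor}\label{cor:spacing}
In cases (a) and (b), the normalized spacings $(\lambda_{j+1}-\lambda_j)/\ave{\delta_j}_x$ have a limiting distribution if and only if the $\delta_j/\ave{\delta_j}_x$ do, and the two limits are equal.
\end{cor}

Freiberg, Kurlberg and Rosenzweig \cite{FKR} showed that a Hardy--Littlewood conjecture for sums of two squares implies Poisson spacings for the norms of the square torus. Under their hypothesis, the scatterer on that torus thus has Poisson spacings even at strong coupling. This contrasts with the cubic three-torus, where level repulsion has been proved \cite{Ku,Lu}.

Next we locate a typical eigenvalue.

\begin{thm}\label{thm:typical}
(a) Let the torus be rational or Diophantine and let $\varphi$ be fixed. Along a subsequence of density one,
\[
d_j\sim\frac{r(n_j)}{\pi\log n_j}.
\]
(b) Let $\cL=\Z^2$, let $(\lambda_j)$ be regular, and let $\mu_j$ be the new eigenvalue nearest to $n_j$. Define $b_j$ by
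\[
n_j-\mu_j=\frac{r(n_j)}{\pi(\kappa_j-b_j)}.
\]
Then $b_j$ has the limiting distribution $db/(b^2+\pi^2)$. Along a subsequence of density one,
\[
|n_j-\mu_j|=\frac{(\log n_j)^{\frac12\log2+o(1)}}{1+|\kappa_j|}.
\]
\end{thm}

On Diophantine rectangular tori, Kurlberg and Uebersch\"ar \cite{KU2} use the upper bound $d_j\ll f(n_j)/\log n_j$, which follows from \cite{RU} for almost all $j$ and any $f\to\infty$. On the square torus, Keating and Uebersch\"ar \cite[\S3.2]{KeU} note that the dependence of the new eigenvalues on the strong coupling parameter was not rigorously understood. Part (b) describes this dependence for almost all eigenvalues.

\subsection{The exceptional set}
By \eqref{RUthm}, $d_j/\ave{\delta_j}_{n_j}\to0$ outside a set of density zero. Rudnick and Uebersch\"ar record a heuristic claim of Tudorovskiy, Kuhl and St\"ockmann \cite{TKS} that no exceptions are needed, and leave it undecided. In general the claim is false.

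\begin{thm}\label{thm:large}
(a) On every rational torus, $\limsup d_j/\log n_j>0$ for every fixed $\varphi$.

(b) For a dense $G_\delta$ set of irrational tori, $\limsup d_j=\infty$ for every fixed $\varphi$. The same is true within the family of rectangular tori.
\end{thm}

In both cases $d_j/\ave{\delta_j}_{n_j}$ is unbounded. We do not decide the claim for Diophantine tori. Nor do we prove that the spacing distribution of the norms exists.

\section{Overview of the proof}

\subsection{Our method}
We use no trace formula. The intervals $(\lambda_j,n_j)$ form the set where $S>\gamma$, so $\sum d_j$ is the integral of Krein's spectral shift function. We therefore study the values of $H$ with respect to Lebesgue measure, and pass to the eigenvalues by monotonicity. We often use that
\begin{equation}\label{Hj}
H_j(t):=H(t)-\frac{r(n_j)}{\pi(n_j-t)}\quad\text{is increasing on }(n_{j-1},n_{j+1}),\qquad j\ge1.
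\end{equation}
Theorem~\ref{thm:main} rests on three propositions, proved in \S\S\ref{sec:spec}--\ref{sec:irr}. Theorem~\ref{thm:mean} is proved in \S\ref{sec:spec}, and Theorems~\ref{thm:typical} and \ref{thm:large} in \S\S\ref{sec:typical}--\ref{sec:large}. Implied constants may depend on the torus, and $\tau$ denotes the divisor function.

\subsection{Three propositions}
The first is a quantitative local form of the Cauchy law for Herglotz functions, which goes back to Boole and was developed by Aizenman and Warzel \cite{AW}.

\begin{prop}\label{prop:cauchy}
Uniformly in $u\in\R$, $x\ge2$ and intervals $I\subset[x,2x]$ with $|I|\ge x^{1/2}/4$,
\[
\meas\{t\in I:H(t)>u\}=\big(\vartheta(u)+O(x^{-1/6})\big)|I|.
\]
\end{prop}

Since $1-\vartheta(-K)=\vartheta(K)\le1/K$, summing over dyadic intervals gives
\begin{equation}\label{weak}
\meas\{0<t\le x:|H(t)|\ge K\}\le 2x/K+O(x^{5/6}),\qquad K>0.
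\end{equation}
It also follows that $\ave{d_j}_x/\ave{\delta_j}_x\to\vartheta(\kappa)$ on every torus if $\kappa_j\to\kappa\in\R$. So the one-sided mean cannot detect the dichotomy in Theorem~\ref{thm:main}.

On a rational torus, most of the multiplicity is carried by a sparse set of norms. This makes $H$ nearly constant over many consecutive gaps. Put $L=(\log x)^{3/5}$ and fix any translate of $L\Z$. The intervals between its consecutive points that lie in $(x,2x]$ will be called \emph{blocks}.

\begin{prop}\label{prop:rational}
Let the torus be rational. There are an absolute constant $0<c_0<1/100$ and a function $\beta$, constant on each block, such that
\[
|H(t)-\beta(t)|\le(\log x)^{-c_0}
\]
for all $t\in(x,2x]$ outside a set of measure $O(x(\log x)^{-c_0})$. Moreover, any $o(N(x))$ gaps between norms in $[0,2x]$ have total length $o(x)$.
\end{prop}

\begin{prop}\label{prop:irrational}
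Let the torus be irrational. There is $\epsilon>0$ such that, for arbitrarily large $x$, at least $\epsilon x$ of the gaps $(n_{j-1},n_j)\subset[0,x]$ have length at least $\epsilon$. If the torus is Diophantine, this holds for all large $x$.
\end{prop}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:mainproof}
(a) It suffices to treat $n_j\in(x,2x]$. Put $\kappa(t)=\kappa_j$ on $(n_{j-1},n_j]$. Let $\kappa^*$ be the step function equal, on each block, to the value of $\kappa$ at its right endpoint. By \eqref{regular}, $\kappa$ varies by $o(1)$ on subintervals of $(x,2x]$ of length at most $x^{1/2}/2$. In particular $\kappa-\kappa^*=o(1)$.

Apply Proposition~\ref{prop:cauchy} on intervals of length between $x^{1/2}/4$ and $x^{1/2}/2$. As $|\vartheta'|\le\pi^{-2}$, for each fixed $\eta>0$ we get
\begin{equation}\label{anti}
\meas\{t\in(x,2x]:|H(t)-\kappa(t)|\le\eta\}\le(\eta+o(1))x.
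\end{equation}
Let $\mathcal E$ be the set of points of the blocks where exactly one of the inequalities $H<\kappa$ and $\beta<\kappa^*$ holds. By \eqref{anti} and Proposition~\ref{prop:rational}, $\meas\mathcal E=o(x)$.

Suppose that the gap $(n_{j-1},n_j)$ lies in a block. Put $e_j=0$ if $\beta<\kappa^*$ there, and $e_j=1$ otherwise. We have $H<\kappa$ on $(n_{j-1},\lambda_j)$ and $H>\kappa$ on $(\lambda_j,n_j)$. So the interval between $\lambda_j$ and $n_{j-e_j}$ lies in $\mathcal E$, and the sum over these gaps satisfies
\begin{equation}\label{sides}
\sum_j|\lambda_j-n_{j-e_j}|=o(x).
\end{equation}
There remain $O(x/L)=o(N(x))$ gaps, whose total length is $o(x)$. Hence $\sum\Delta_j=o(x)$, while $\sum\delta_j\sim x$.

(b) By \eqref{regular}, the sign of $\kappa_j$ is eventually constant. Put $e_j=0$ if it is positive and $e_j=1$ if it is negative. For large $j$ we have $|H|\ge|\kappa_j|$ between $\lambda_j$ and $n_{j-e_j}$. So \eqref{weak} gives \eqref{sides}, now with the sum over all gaps.

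(c) Let $|\kappa_j|\le K$ with $K\ge1$, and take $\epsilon$ from Proposition~\ref{prop:irrational}. Let $\eta\le\min(\epsilon/4,1/(4\pi K))$. Suppose that $n_j-n_{j-1}\ge\epsilon$ and $n_j-\lambda_j\le\eta$. For $n_j-\epsilon<t<n_j-\epsilon/2$, \eqref{Hj} gives
\[
H(t)\le K-\frac1\pi\left(\frac1\eta-\frac2\epsilon\right)\le-\frac1{4\pi\eta}.
\]
The case $\lambda_j-n_{j-1}\le\eta$ is symmetric. By \eqref{weak}, at most $(16\pi\eta/\epsilon+o(1))x$ of the gaps in $[0,x]$ of length at least $\epsilon$ have $\Delta_j\le\eta$. For small $\eta$ this is less than $\epsilon x/2$, and the claim follows. \qed

\subsection{Proof of Corollary~\ref{cor:spacing}}
For all but $o(N(x))$ of the $j$ with $n_j\in(x,2x]$, both $e_j$ and $e_{j+1}$ are defined and they are equal. The map $j\mapsto j-e_j$ is injective on these indices. By \eqref{sides} and Markov's inequality, after discarding $o(N(x))$ further indices we have
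\[
\lambda_{j+1}-\lambda_j=\delta_{j-e_j}+o(\ave{\delta_j}_x).
\]
Summing over dyadic ranges, we see that the L\'evy distance between the two empirical distributions tends to zero. \qed

\section{The spectral function}\label{sec:spec}

\subsection{Estimates off the real axis}
Write $S_0(z)=-\log(-z)$ and $E=S-S_0$.

\begin{lem}\label{lem:E}
For $\Im z>0$,
\begin{equation}\label{EP}
E(z)=\frac1\pi\int_0^\infty\frac{P(t)\,dt}{(t-z)^2}.
\end{equation}
For $x\ge1$ and $y>0$ we have $E(x+iy)\ll x^{1/2}y^{-3/2}$.
\end{lem}

\begin{proof}
For $z<0$, Poisson summation gives
\[
S'(z)=\frac1\pi\int_0^\infty se^{sz}\sum_{\xi\in\cL}e^{-s|\xi|^2}ds=-\frac1z+\sum_{0\ne\ell\in2\pi\cL_0}\int_0^\infty e^{sz-|\ell|^2/4s}\,ds.
\]
Integrating in $z$ shows that the constant $c_\cL$ exists and that
\begin{equation}\label{bessel}
E(z)=2\sum_{\ell\ne0}K_0(|\ell|\sqrt{-z}).
\end{equation}
This continues analytically to $\C\setminus[0,\infty)$. The two sides of \eqref{EP} have the same derivative, by partial summation, and both vanish as $z\to-\infty$.

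Let $z=x+iy$ and $\sigma=\Re\sqrt{-z}$, so that $\sigma\ge y/(2|z|^{1/2})$. Since $K_0(w)\ll|w|^{-1/2}e^{-\Re w}$ for $\Re w>0$,
\[
E(z)\ll|z|^{-1/4}\sum_{\ell\ne0}\frac{e^{-\sigma|\ell|}}{|\ell|^{1/2}}\ll\frac{|z|^{-1/4}\sigma^{-3/2}}{1+\sigma}\ll\frac{|z|^{1/2}y^{-3/2}}{1+\sigma}.
\]
Finally, $|z|\ll x$ if $y\le x$, and $\sigma\gg|z|^{1/2}$ if $y\ge x$.
\end{proof}

\subsection{A Tauberian lemma}
We say that $f$ is a Herglotz function with measure $\mu\ge0$ if $f(z)-\int\big(\frac1{u-z}-\frac u{1+u^2}\big)d\mu(u)$ is a real constant on the upper half plane. The following is a form of Pleijel's inequality \cite{Pl}.

\begin{lem}\label{lem:pleijel}
Let $f,f_0$ be Herglotz functions with measures $\mu,\mu_0$, and suppose that $\Im f_0\le\pi$. Put $g=f-f_0$, and assume that $g(t+iy)\to0$ as $y\to\infty$, uniformly for $t\in[a,b]$. Then for every $Y>0$,
\[
(\mu-\mu_0)((a,b])\ll\sum_{t\in\{a,b\}}\left(Y+Y|g(t+iY)|+\int_Y^\infty|g(t+iy)|\,dy\right),
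\]
with an absolute implied constant.
\end{lem}

\begin{proof}
With the convention $\sgn0=1$,
\[
\frac\pi2\sgn s=\arctan s+\frac s{1+s^2}+O\left(\frac1{1+s^2}\right).
\]
Subtract the values at $s=(a-u)/Y$ from those at $s=(b-u)/Y$, and integrate against $d(\mu-\mu_0)(u)$. This gives
\begin{multline*}
\pi(\mu-\mu_0)((a,b])=\Im\int_a^bg(t+iY)\,dt-Y\Re\big(g(b+iY)-g(a+iY)\big)\\
+O\Big(Y\sum_{t\in\{a,b\}}\Im(f+f_0)(t+iY)\Big).
\end{multline*}
Now use $\Im(f+f_0)\le2\pi+|g|$, and move the integral to the two vertical rays by Cauchy's theorem.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:cauchy}}
For $\gamma\in\R$ take $f=\log(S-\gamma)$ and $f_0=\log(S_0-\gamma)$, with imaginary parts in $(0,\pi)$. These are Herglotz functions. Their measures have densities $1-\psi$ and $1-\psi_0$, where $\psi$ is the indicator function of $\{S>\gamma\}$, and
\[
\psi_0(t)=\vartheta(\gamma+\log t)\quad(t>0),\qquad\psi_0(t)=\mathbf 1_{(-e^{-\gamma},0)}(t)\quad(t<0).
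\]
For $\Re z>0$ we have $|S_0-\gamma|\ge\Im S_0\ge\pi/2$. Hence, uniformly in $\gamma$,
\begin{equation}\label{gE}
g=\log\left(1+\frac E{S_0-\gamma}\right)\ll|E|\qquad\text{whenever }|E|\le\tfrac12.
\end{equation}
Let $2\le x\le a<b\le2x$. Apply Lemmas~\ref{lem:E} and \ref{lem:pleijel} with $Y$ a large constant times $x^{1/3}$. We obtain, uniformly in $\gamma$,
\begin{equation}\label{uniform}
\meas\{t\in(a,b):S(t)>\gamma\}=\int_a^b\vartheta(\gamma+\log t)\,dt+O(x^{1/3}).
\end{equation}
Now cut $I$ into intervals $(a,b)$ of length $\asymp x^{1/2}$. On each of them,
\[
\{S>u-\log a\}\subset\{H>u\}\subset\{S>u-\log b\}.
\]
Since $\log(b/a)\ll x^{-1/2}$ and $\vartheta'$ is bounded, \eqref{uniform} gives the proposition. \qed

\subsection{Proof of Theorem~\ref{thm:mean}}
Fix $\gamma$ and put $R_1(x)=\int_{-\infty}^x(\psi-\psi_0)\,dt$. The function $\psi$ is the indicator of $\bigcup_j(\lambda_j,n_j)$. Therefore
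\begin{equation}\label{RR1}
R(x)=R_1(x)+O(1+d_j),\qquad n_{j-1}\le x<n_j.
\end{equation}
Summing \eqref{uniform} dyadically gives $R(x)\ll x^{1/3}$. The expansion of the ratio follows from $\vartheta(u)=u^{-1}+O(u^{-3})$ and $\sum_{n_j\le x}\delta_j=x+O(x^{1/3})$.

Let $0<\theta<1$. Either of the bounds $P(x)\ll x^\theta$ and $R(x)\ll x^\theta$ implies $d_j\ll n_j^\theta$. The first bounds the gaps, and the second bounds the jumps of $R$. By \eqref{RR1} it is enough to compare $P$ with $R_1$. Below, $t\in[x,2x]$, and the range $y\ge x$ contributes $O(1)$ to the integrals in Lemma~\ref{lem:pleijel}, by Lemma~\ref{lem:E} and \eqref{gE}.

Suppose that $P(x)\ll x^\theta$. By \eqref{EP}, $E(t+iy)\ll x^\theta/y$ for $y\le x$. Apply \eqref{gE} and Lemma~\ref{lem:pleijel} with $Y$ a large constant times $x^\theta$. Summing dyadically gives $R_1(x)\ll x^\theta\log x$.

Conversely, suppose that $R_1(x)\ll x^\theta$. Then
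\[
g(z)=-\int_\R\frac{R_1(u)\,du}{(u-z)^2},
\]
because the two sides have the same imaginary part and both vanish as $z=1+iy\to\infty$. Hence $g(t+iy)\ll x^\theta/y$ for $y\le x$, and
\[
E(t+iy)=(S_0-\gamma)(e^g-1)\ll\frac{x^\theta\log x}y\qquad(x^\theta\le y\le x).
\]
The Herglotz functions $S$ and $S_0$ have measures $\pi^{-1}\sum r(n)\delta_n$ and $\mathbf 1_{t>0}\,dt$, where $\delta_n$ here denotes a unit mass at $n$. Lemma~\ref{lem:pleijel}, applied to them with $Y=x^\theta$, gives $P(x)\ll x^\theta\log^2x$. \qed

\section{Proof of Proposition~\ref{prop:rational}}\label{sec:rat}

\subsection{Multiplicities}\label{sec:mult}
Write $Q=c_*q$, where $q=av_1^2+bv_1v_2+cv_2^2$ is a primitive integral form of discriminant $-D$. After a change of basis we may assume $(a,2D)=1$. Identify $\Z^2$ with the lattice
\[
\Lambda=a^{-1/2}\Big(\Z a+\Z\frac{b+\sqrt{-D}}2\Big)\subset\C.
\]
Then $q(v)=|v|^2$ and $\sqrt{-D}\,\Lambda\subset\Lambda$. Let $r_q(m)=r(c_*m)$, and let $\rho(m)\le\tau(m)$ count the ideals of norm $m$ in the ring of integers $\mathcal O$ of $\Q(\sqrt{-D})$. Since $4aq(v)=(2av_1+bv_2)^2+Dv_2^2$,
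\begin{equation}\label{rq}
r_q(m)\le6\rho(4am)\ll\tau(m)\qquad(m\ge1).
\end{equation}

We use the following case of Shiu's theorem \cite{Shiu}. If $f$ is multiplicative, $0\le f\le\tau^2$, $M\le y^{1/2}$ and $(m_0,M)=1$, then
\begin{equation}\label{shiu}
\sum_{\substack{m\le y\\m\equiv m_0\ (M)}}f(m)\ll\frac y{\phi(M)\log y}\exp\Big(\sum_{p\le y,\ p\nmid M}\frac{f(p)}p\Big).
\end{equation}
Take $M=1$ and $f=\rho^{2/3}$. As $\rho(p)=2$ for half of the primes and $\rho(p)=0$ for the other half,
\begin{equation}\label{moment}
\sum_{n\le x}r(n)^{2/3}\ll x(\log x)^{2^{-1/3}-1}.
\end{equation}

\subsection{Slow variation}
Let $0<|h|\le L$. By subadditivity of $s\mapsto s^{2/3}$,
\[
|S(t+h)-S(t)|^{2/3}\le\sum_nr(n)^{2/3}\left(\frac{|h|}{|n-t|\,|n-t-h|}\right)^{2/3}.
\]
The integral of the last factor over $t\in\R$ is a constant times $|h|^{1/3}$. For $n>4x$, its integral over $[x,2x]$ is $O(xL^{2/3}n^{-4/3})$. Also $\log(t+h)-\log t\ll L/x$. So \eqref{moment} gives
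\[
\int_x^{2x}|H(t+h)-H(t)|^{2/3}dt\ll L^{1/3}x(\log x)^{2^{-1/3}-1}+(Lx)^{2/3}\ll x(\log x)^{-c_1}.
\]
Here $c_1=\frac45-2^{-1/3}$, which is positive because $125<128$. Integrating over $h$, we find
\[
\sum_{\text{blocks }B}\frac1L\int_B\int_B|H(t)-H(t')|^{2/3}\,dt\,dt'\ll x(\log x)^{-c_1}.
\]
In each block choose $t'$ for which the inner integral is at most its average, and set $\beta=H(t')$ on that block. The blocks cover $(x,2x]$ up to length $2L$. Markov's inequality now proves the first assertion, with $c_0=3c_1/5$.

\subsection{Long gaps}
Matom\"aki and Radziwi\l\l\ \cite[Theorem 1.5]{MR} proved that the gaps between consecutive norms $m_i$ of elements of $\mathcal O$ satisfy
\[
\sum_{m_i\le x}(m_{i+1}-m_i)^{5/4}\ll x(\log x)^{1/8}.
\]
For $\Z[i]$ this is due to Hooley. The lattice $\Lambda$ contains $w\mathcal O$ for some $w\ne0$, so $\cN$ contains a fixed multiple of the sequence $m_i$. Subdividing gaps only decreases the sum, whence $\sum_{n_j\le2x}\delta_j^{5/4}\ll x(\log x)^{1/8}$. The second assertion follows from H\"older's inequality and $N(x)\asymp x/\sqrt{\log x}$. \qed

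\section{Proof of Proposition~\ref{prop:irrational}}\label{sec:irr}

Write $Q=\sum\omega_iQ_i$, with rational forms $Q_i$ and real numbers $\omega_i$ linearly independent over $\Q$. If $Q(v)=Q(w)$, then $Q_i(v)=Q_i(w)$ for all $i$. Some $Q_i$ is not proportional to $Q$, so B\'ezout's theorem gives $r(n)\le4$. In particular $N(x)\asymp x$.

\subsection{Diophantine tori}
Eskin, Margulis and Mozes \cite[Theorems 1.3 and 1.7]{EMM} proved that on a Diophantine torus, for each fixed $\eta>0$,
\[
\#\{(v,w):Q(v),Q(w)\le x,\ 0<Q(v)-Q(w)<\eta\}\sim\pi^2\eta x.
\]
Hence
\begin{equation}\label{smallgaps}
\#\{j:n_j\le x,\ \delta_j<\eta\}\le(\pi^2\eta+o(1))x,
\end{equation}
which proves the proposition in this case.

\subsection{The remaining tori}
Here \eqref{smallgaps} is not available, and we must choose the scale $x$. Put
\[
W(x)=\#\{(v,w):Q(v),Q(w)\le x,\ |Q(v)-Q(w)|\le1\}.
\]

\begin{lem}\label{lem:pairs}
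If the torus is neither rational nor Diophantine, then $W(x)\ll x$ along a sequence $x\to\infty$.
\end{lem}

For such $x$, the Cauchy--Schwarz inequality shows that $\gg x$ of the intervals $[i,i+1)$ contain a norm not exceeding $x$. So we can select $\gg x$ norms in $[0,x]$ at mutual distances at least $1$. The gaps shorter than $\epsilon$ have total length $O(\epsilon x)$. For small $\epsilon$, at least half of the intervals between successive selected norms therefore contain a gap of length at least $\epsilon$. Thus the lemma implies the proposition.

\begin{proof}[Proof of Lemma~\ref{lem:pairs}]
There are arbitrarily large $k$, and integers $p_1,p_2$ with $\gcd(k,p_1,p_2)=1$, such that $|\alpha_i-p_i/k|\le k^{-16}$ for $i=1,2$. Let
\[
M=\begin{pmatrix}k&p_1\\p_1&p_2\end{pmatrix},\qquad T=k^8.
\]
For large $k$ we have $|Mu|\asymp k|u|$ and $\det M\asymp k^2$. Choose $x\asymp T^2$ so that $Q(v)\le x$ implies $|v|\le T/2$. Set $u=v-w$ and $s=v+w$. By \eqref{form}, it suffices to show that for any fixed $C$ there are $O(T^2)$ solutions of
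\[
|u|,|s|\le T,\qquad h:=Mu\cdot s,\quad|h|\le Ck.
\]
We may assume $u,s\ne0$.

\emph{The case $h\ne0$.} We treat this as a determinant equation, by the classical method of Kloosterman sums. Write $Mu=(m_1,m_2)$. By symmetry assume $|m_1|\le|m_2|$, so that $k|u|\asymp|m_2|\ll kT$. Let $f=\gcd(m_1,m_2)$, which divides $h$, and put $c=|m_2|/f$ and $m=m_1/f$. Given $u$ and $h$, the vector $s$ is determined by $s_1$, and
\[
s_1\equiv(h/f)\overline m\pmod c,\qquad|s_1|\le T.
\]

Fix $m_2$, $h$ and $f$, and drop the condition $|u|\le T$. Then $m$ runs over the integers coprime to $c$ in an arithmetic progression contained in $[-c,c]$. Detecting the congruence by additive characters, the number of pairs $(m,s_1)$ is
\begin{equation}\label{kloost}
\frac{2T+1}c\,\#\{m\}+O\Big(\sum_{0<|l|\le c/2}\frac1{|l|}\Big|\sum_m\exp\Big(2\pi i\,\frac{l(h/f)\overline m}c\Big)\Big|\Big).
\end{equation}
Completion and Weil's bound \cite[Chapters 11--12]{IK} show that the inner sum is $O_\epsilon(c^{1/2+\epsilon}\gcd(lh/f,c)^{1/2})$, uniformly in the progression. So the error in \eqref{kloost} is $O_\epsilon(k^{1/2}(kT)^{1/2+\epsilon})$. There are $O_\epsilon(k^{2+\epsilon}T)$ triples $(m_2,h,f)$. The errors thus total $O_\epsilon(k^{15+\epsilon})=O(T^2)$. For each $u$ there are at most $2Ck/f$ values of $h$, so the main terms total
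\[
\ll\sum_{0<|u|\ll T}\frac kf\cdot\frac{Tf}{k|u|}\ll T^2.
\]

\emph{The case $h=0$.} The number of solutions is $\ll T^2\sum(|u||s|)^{-1}$, where the sum is over primitive $u,s$ of length at most $T$ with $Mu\cdot s=0$. Each such pair gives a linear equation
\[
ku_1s_1+p_1(u_1s_2+u_2s_1)+p_2u_2s_2=0.
\]
Two pairs give proportional equations only if they agree up to signs and order. Two independent equations determine the primitive vector $(k,p_1,p_2)$, which forces $k\ll|u||s||u'||s'|$. Hence $|u||s|\gg k^{1/2}$ for all but at most eight pairs.

Again let $f$ be the gcd of the entries of $Mu$. Then $f\mid\det M$, the vector $s$ is determined up to sign by $u$, and $|s|\asymp k|u|/f$. The Smith normal form of $M$ is $\operatorname{diag}(1,\det M)$, so $\{u:Mu\equiv0\bmod f\}$ has index $f$ in $\Z^2$. This lattice therefore contains $O(1+U^2/f)$ primitive vectors with $U\le|u|<2U$. Apart from the eight pairs, given $f$ and $U$ contribute
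\[
\ll\Big(1+\frac{U^2}f\Big)\min\Big(k^{-1/2},\frac f{kU^2}\Big)\ll k^{-1/2}
\]
to the sum. Summing over $f$ and dyadic $U$ gives
\[
\sum(|u||s|)^{-1}\ll1+k^{-1/2}\tau(\det M)\log T\ll1.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:typical}}\label{sec:typical}

We consider $j$ with $n_j\in(x,2x]$. ``Almost all'' means all but $o(N(x))$ of them.

\subsection{Weak coupling}
Fix a small $\epsilon>0$ and discard those $j$ for which $\min(\delta_{j-1},\delta_j)\le2\epsilon$. On a rational torus there are none. On a Diophantine torus there are $O(\epsilon N(x))$, by \eqref{smallgaps}.

Put $K=(\log x)^{3/4}$, so that $x/K=o(N(x))$. By \eqref{weak} and $\sum_{n\le2x}r(n)\ll x$, almost all remaining $j$ satisfy $r(n_j)\le\epsilon K$ and admit points $t_\pm$ with
\[
\epsilon<\pm(t_\pm-n_j)<2\epsilon,\qquad|H(t_\pm)|\le K.
\]
Then $|H_j|\le2K$ on $[t_-,t_+]$, by \eqref{Hj}. Since $\kappa_j>K$, we have $\lambda_j\in(t_-,n_j)$. Hence
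\[
\frac{r(n_j)}{\pi d_j}=\kappa_j-H_j(\lambda_j)=\log n_j+O(K).
\]
Letting $\epsilon\to0$ proves (a).

\subsection{The square torus}
We need three facts about sums of two squares.
\begin{itemize}
\item[(i)] $r(n_j)=(\log x)^{\frac12\log2+o(1)}$ for almost all $j$; see \cite{KU1}.
\item[(ii)] For $1\le l\le x$, there are $\ll x(\log x)^{-1}\prod_{p\mid l}(1+1/p)$ norms $n\le x$ with $n+l\in\cN$ \cite{Rie}.
\item[(iii)] $N(t+L)-N(t)\sim L(N(2x)-N(x))/x$ for all $t\in[x,2x]$ outside a set of measure $o(x)$ \cite[Corollary 1.1]{MR}.
\end{itemize}
By averaging, we may choose the translate of $L\Z$ so that (iii) holds for all but $o(x/L)$ blocks. These blocks contain almost all the norms. So the proportion of norms in any union $\mathcal U$ of blocks is $\meas(\mathcal U)/x+o(1)$.

By Propositions~\ref{prop:cauchy} and \ref{prop:rational}, it follows that $\beta(n_j)$ has the limiting distribution $db/(b^2+\pi^2)$. Applying the same reasoning to $\beta-\kappa^*$ and using \eqref{anti}, we also get, for fixed $\eta>0$,
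\begin{equation}\label{anti2}
|\kappa_j-\beta(n_j)|\ge\eta\quad\text{for all but a proportion }O(\eta)+o(1)\text{ of the }j.
\end{equation}

Put $h=(\log x)^{(1-c_0)/2}$. By (i) and (ii), almost all $j$ satisfy $r(n_j)=o(h)$ and $\delta_{j-1},\delta_j>2h$. For almost all $j$, the interval $[n_{j-1},n_{j+1}]$ lies in one block. The exceptional set of Proposition~\ref{prop:rational} contains at most $O(x(\log x)^{-c_0}/h)=o(N(x))$ disjoint intervals of length $h$. So almost all $j$ admit points $t_\pm$ with
\[
h<\pm(t_\pm-n_j)<2h,\qquad H(t_\pm)=\beta(n_j)+o(1).
\]
By \eqref{Hj}, $H_j=\beta(n_j)+o(1)$ throughout $[t_-,t_+]$.

Suppose that $\kappa_j-\beta(n_j)\ge\eta$. Since $\kappa_{j+1}=\kappa_j+o(1)$, we have $H(t_-)<\kappa_j$ and $H(t_+)<\kappa_{j+1}$. Thus $\lambda_j\in(t_-,n_j)$ and $\lambda_{j+1}>t_+$. Moreover
\[
\frac{r(n_j)}{\pi(n_j-\lambda_j)}=\kappa_j-\beta(n_j)+o(1),
\]
so $n_j-\lambda_j=o(h)$. Hence $\mu_j=\lambda_j$ and $b_j=\beta(n_j)+o(1)$. If $\kappa_j-\beta(n_j)\le-\eta$, the same argument gives $\mu_j=\lambda_{j+1}$ and again $b_j=\beta(n_j)+o(1)$.

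Letting $\eta\to0$ in \eqref{anti2} yields the limiting distribution of $b_j$. Its tightness and \eqref{anti2} give $|\kappa_j-b_j|=(1+|\kappa_j|)(\log x)^{o(1)}$ for almost all $j$. Together with (i), this completes the proof. \qed

\section{Proof of Theorem~\ref{thm:large}}\label{sec:large}

We place a norm of very high multiplicity at the right end of a long gap. The gap comes from Richards' construction \cite{Ric}, which was extended to general forms in \cite{DEKKM}. Large multiplicities were used in \cite{KLR} to control the position of new eigenvalues.

\begin{prop}\label{prop:large}
On a rational torus there are arbitrarily large $t$ with $\dist(t,\cN)\gg\log t$ and $S(t)\gg(\log t)^9$.
\end{prop}

\subsection{Deduction of the theorem}
If $t\in(n_{j-1},n_j)$ and $S(t)>\gamma$, then $\lambda_j<t$, so $d_j>\dist(t,\cN)$. This gives (a).

For $K\in\mathbb N$, consider the tori admitting some $t>K$ with $\dist(t,\cN)>K$ and $S(t)>K$. This set is open. Indeed
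\[
S(t)=E(-1)+\frac1\pi\sum_{\xi\in\cL}\left(\frac1{|\xi|^2-t}-\frac1{|\xi|^2+1}\right)
\]
is continuous in $\cL$ as long as $t\notin\cN$, by \eqref{bessel}. The set contains all rational tori, so it is dense, also within the rectangular family. Intersect over $K$ and remove the rational tori, which are countably many up to isometry. This gives (b). \qed

\subsection{Proof of Proposition~\ref{prop:large}}
We keep the notation of \S\ref{sec:mult}, and let $\chi=\left(\frac{-D}{\cdot}\right)$. An odd prime with $\chi(p)=-1$ divides every nonzero value of $q$ to an even power. Every prime dividing $a$ has $\chi(p)=1$, since $-D\equiv b^2\pmod a$. Let $x$ be large.

\emph{The gap.} Fix a power $k$ of $2D$ with $k^2>a$. Let $Z=\epsilon\log x$. Let $M$ be the product, over the odd primes $p\le Z$ with $\chi(p)=-1$, of the least power of $p$ exceeding $Z$. Then $\log M\ll Z$, so $M\le x^{1/20}$ for a suitable fixed $\epsilon$. Also $(M,ka)=1$. Put $G=\lfloor Z/k^2\rfloor$.

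Suppose that $k^2m\equiv a\pmod M$ and $1\le h\le G$. The odd number $k^2h-a$ lies in $(0,Z]$, and $\chi(k^2h-a)=\chi(-a)=-1$. So some prime $p\mid M$ divides it to an odd power. As $k^2(m-h)\equiv-(k^2h-a)\pmod M$, the same power of $p$ exactly divides $m-h$. Hence none of $m-1,\dots,m-G$ is a value of $q$.

\emph{The multiplicity.} Fix $\pi_1,\dots,\pi_{10}\in\Z[\sqrt{-D}]$ whose norms $p_i$ are distinct primes not dividing $2D$; infinitely many such primes exist \cite[Theorem 9.12]{Cox}. Let $\Pi=(p_1\cdots p_{10})^\nu$, with $\nu$ maximal subject to $\Pi\le x^{1/20}$. Then $\nu\asymp\log x$ and $(\Pi,M)=1$. If $m=\Pi|w|^2$ with $0\ne w\in\Lambda$, the points
\[
w\prod_i\pi_i^{\nu_i}\overline{\pi_i}^{\,\nu-\nu_i},\qquad0\le\nu_i\le\nu,
\]
are distinct elements of $\Lambda$ of norm $m$. Thus $r_q(m)\gg(\log x)^{10}$.

Let $\cM$ be the set of $m\in(x,2x]$ with $\Pi\mid m$ and $k^2m\equiv a\pmod M$. Put $X=x/(\Pi M)\ge x^{9/10}$. For $m\in\cM$, the quotient $m/\Pi$ runs over a reduced class $m_0$ modulo $M$. The congruence $q(w)\equiv m_0\pmod M$ has $M\prod_{p\mid M}(1+1/p)$ solutions. Each of these classes contains $\gg x/(\Pi M^2)$ points with $x<\Pi q(w)\le2x$. By this and by \eqref{rq} and \eqref{shiu},
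\[
\sum_{m\in\cM}r_q(m/\Pi)\gg X,\qquad\sum_{m\in\cM}r_q(m/\Pi)^2\ll X(\log x)^3.
\]
So $r_q(m/\Pi)>0$ for $\gg X(\log x)^{-3}$ elements $m\in\cM$.

\emph{The norms on the left.} Put $V(m)=\sum_{1\le h<m}\tau(m-h)/h$. For $m\in\cM$, the number $f_h=\gcd(m-h,\Pi M)$ does not depend on $m$, and it divides $h(k^2h-a)$. An integer $l$ divides $m-h$ for at most $X\gcd(l,\Pi M)/l+1$ elements of $\cM$, and for none unless $\gcd(l,\Pi M)\mid f_h$. Summing over $l\le\sqrt{2x}$ gives
\[
\sum_{m\in\cM,\ m>h}\tau(m-h)\ll X\tau(f_h)\log x+x^{1/2}.
\]
By the Cauchy--Schwarz inequality, $\sum_{h\le2x}\tau(h)\tau(k^2h-a)/h\ll(\log x)^4$. Hence $\sum_{m\in\cM}V(m)\ll X(\log x)^5$. We can therefore choose $m\in\cM$ with
\[
r_q(m)\gg(\log x)^{10},\qquad V(m)\ll(\log x)^8.
\]

Take $t=c_*(m-G/2)$, so that $\dist(t,\cN)\ge c_*G/2\gg\log t$. In \eqref{speceq}, every term with $n>t$ is positive. Every norm $n<t$ has the form $c_*(m-h)$ with $h>G$, and then $t-n\ge c_*h/2$. Finally $\sum_{n<t}r(n)n/(n^2+1)\ll\log x$. Using \eqref{rq}, we conclude that
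\[
S(t)\ge\frac{2r_q(m)}{\pi c_*G}-O\big(V(m)+\log x\big)\gg(\log x)^9.
\]
This proves the proposition. \qed

\end{document}
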